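# A short proof of Senik's resolvent estimates for periodic elliptic operators on a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Senik proved operator-norm homogenization estimates, including one with error $O(\varepsilon^2)$, for non-self-adjoint elliptic operators on $\mathbb R^{d_1}\times\mathbb T^{d_2}$ whose lower-order coefficients are Sobolev multipliers. We give a short, self-contained proof with the same hypotheses and correctors. In suitable coordinates on $H^1$, the oscillating form is exactly a quadratic polynomial in $\varepsilon$, with the two-scale homogenized form as its constant term. All the estimates then follow from one residual formula, tested with two functions. We also prove that the orders are sharp.

## 1. Introduction

### Known results

Birman and Suslina [BS1] proved norm-resolvent convergence at rate $O(\varepsilon)$ for self-adjoint periodic elliptic operators on $\mathbb R^d$. Approximations with error $O(\varepsilon^2)$ are due to them [BS2] and to Zhikov [Z]. Suslina [Su] treated block-diagonal operators that are periodic in only some directions. The theorem proved below is due to Senik [S1, Theorems 1–3]. It allows a full non-self-adjoint matrix and singular lower-order terms.

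Senik's proof works on the fibres of the Gelfand transform. It uses multiplier estimates for the cell solutions and their derivatives, and estimates for three operator families, uniform in $\varepsilon$ and the quasimomentum. These include a bound on mixed second derivatives for the oscillating operator. It then needs a symbol estimate, two resolvent identities, and an auxiliary operator that removes unwanted derivatives.

The simplest proof of an $O(\varepsilon^2)$ estimate known to me is Pastukhova's [P1], for $d_2=0$ and no lower-order terms. It applies duality to first-order approximations, and relies on a series of lemmas about products of Steklov averages with oscillating factors [P1, §§4, 7]. The papers [S2, P2] use Steklov smoothing for locally periodic operators, again without lower-order terms. The abstract frameworks [CKS, DGJ] give $O(\varepsilon)$ estimates, for non-negative forms and for bounded material laws respectively. I know of no proof other than [S1] that covers the full theorem.

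### What is new

The estimates are Senik's. The contribution here is the proof, which has three steps.

1. Every $H^1$ function, including every test function, is written exactly as $\varphi(x)+\varepsilon\Phi(x,x_1/\varepsilon)$. The oscillating form becomes a polynomial in $\varepsilon$ (Lemma 1), so there are no averaging errors to estimate.
2. The constant term of this polynomial inherits coercivity as $\varepsilon\to0$ (Lemma 2). One commutator bound, independent of $\varepsilon$, gives all the regularity needed (Lemma 3).
3. The residual formula (17), tested with the error, gives the three $O(\varepsilon)$ estimates. Tested with the adjoint approximation, it gives the $O(\varepsilon^2)$ estimate.

The proof uses no fibre estimates, regularity theory for the oscillating operator, differentiated cell problems, flux correctors or Steklov lemmas. The singular terms are handled together with the principal part. We also give examples for the sharpness assertion, which [S1] states without proof.

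Several ingredients are borrowed. The unitary map in §3 is, up to normalization, the inverse of Wellander's two-scale transform [W], called two-scale interpolation in [CKS]. That transform is a Gelfand transform followed by an inverse Fourier transform. The two-scale form is Allaire's [A], and [S1] uses it to prove coercivity of the effective operator. Difference quotients go back to Nirenberg. The last step is Aubin–Nitsche duality, used in this context in [P1]. No result of these papers is assumed.

## 2. The theorem

### Notation

Let $d_1\ge1$, $d_2\ge0$ and $d=d_1+d_2$. Let $\mathbb T$ be a flat $d_2$-dimensional torus (a point if $d_2=0$), and let $\Xi=\mathbb R^{d_1}\times\mathbb T$, with points $x=(x_1,x_2)$.

Let $\Lambda\subset\mathbb R^{d_1}$ be a lattice with basic cell $\Omega_1$ and dual lattice $\Lambda^*$. Put $\Omega=\Omega_1\times\mathbb T$ and $r=\frac12\min_{\lambda\in\Lambda^*\setminus0}|\lambda|$. The Brillouin zone
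$$\Omega^*=\{k:\ |k|<|k+\lambda|\ \text{ for all }\lambda\in\Lambda^*\setminus0\}$$
contains the ball $|k|<r$, and its $\Lambda^*$-translates tile $\mathbb R^{d_1}$ up to a null set. For $0<\varepsilon\le1$, let $P=P^\varepsilon$ be the Fourier projection in $x_1$ onto the frequencies in $\varepsilon^{-1}\Omega^*$.

The torus $Y=\mathbb R^{d_1}/\Lambda$, with variable $y$, has total measure $1$, and $\langle\cdot\rangle$ is the integral over $Y$. We write $D=-i\nabla_x=D_1+D_2$ and $D_y=-i\nabla_y$, padding vectors with zeros to length $d$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Xi)$ or $L^2(\Xi\times Y)$, and $\|\cdot\|$ also denotes operator norms. Forms are linear in the first argument.

### Hypotheses

The coefficients depend on $(y,x_2)$ and are $\Lambda$-periodic in $y$. We assume that multiplication by them defines bounded operators
$$A:L^2(\Omega)^d\to L^2(\Omega)^d,\qquad a_1,a_2:H^1(\Omega)\to L^2(\Omega)^d,\qquad q:H^1(\Omega)\to H^1(\Omega)^*,$$
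with norms $\|\cdot\|_{\mathbf M}$. Their first derivatives in $x_2$ are assumed to be multipliers of the same respective types. The coefficient $q$ may be a distribution; as in [S1], it acts on $\Xi$ cell by cell. Finally, $\operatorname{Re}A\ge\alpha>0$ and
$$c_*:=\alpha-\|a_1\|_{\mathbf M}-\|a_2\|_{\mathbf M}-\|q\|_{\mathbf M}>0.$$

Let $C_\flat$ be the sum of the multiplier norms of $A,a_1,a_2,q$, and let $c_\natural=\frac12(\|a_1\|_{\mathbf M}+\|a_2\|_{\mathbf M})+\|q\|_{\mathbf M}$. Fix $\mu$ outside the sector
$$\mathscr S=\{s\in\mathbb C:\ |\operatorname{Im}s|\le c_*^{-1}C_\flat(\operatorname{Re}s+c_*+c_\natural)\}.$$
This is the sector $\mathscr S_1$ of [S1], and it is contained in the sector excluded there. Constants in $\lesssim$ depend only on $r$, $\mu$, $\alpha$ and the multiplier norms of the coefficients and their $x_2$-derivatives.

### The oscillating operator

Write $\gamma^\varepsilon(x)=\gamma(x_1/\varepsilon,x_2)$, and define on $H^1(\Xi)$
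$$\mathfrak a_\varepsilon[w,w']=(A^\varepsilon Dw,Dw')+(Dw,a_1^\varepsilon w')+(a_2^\varepsilon w,Dw')+((q^\varepsilon-\mu)w,w').\tag{1}$$
This form is bounded, and
$$|\mathfrak a_\varepsilon[w,w]|\gtrsim\|w\|_{H^1}^2.\tag{2}$$

Indeed, rescaling each cell and summing shows that the multiplier norms of $A^\varepsilon,a_n^\varepsilon,q^\varepsilon$ on $\Xi$ are at most those of $A,a_n,q$ on $\Omega$. Let $\|w\|=1$ and $s=\mathfrak a_\varepsilon[w,w]+\mu$. Since $\|Dw\|\|w\|_{H^1}\le\|Dw\|^2+\frac12$, we get
$$|s|\le C_\flat\|w\|_{H^1}^2,\qquad c_*\|w\|_{H^1}^2\le\operatorname{Re}s+c_*+c_\natural.$$
Thus $s\in\mathscr S$, so $|s-\mu|\gtrsim1$. Therefore $c_*\|w\|_{H^1}^2\le|s-\mu|+|\mu|+c_*+c_\natural\lesssim|s-\mu|$, which is (2).

The Lax–Milgram lemma applies under (2), since the associated operator and its adjoint are both bounded below. It defines the resolvent $R_\varepsilon$ by $\mathfrak a_\varepsilon[R_\varepsilon f,w]=(f,w)$ for all $w\in H^1(\Xi)$.

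### The effective operator and the correctors

For almost every $x_2$, let the row vector $N(\cdot,x_2)$ and the scalar $M(\cdot,x_2)$ be the mean-zero $H^1(Y)$ solutions of
$$D_y^*A(I+D_yN)=0,\qquad D_y^*(AD_yM+a_2)=0.\tag{3}$$
Let $\mathfrak a_0$ be the form (1) with the coefficients replaced by
$$A^0=\langle A(I+D_yN)\rangle,\quad a_1^0=\langle(I+D_yN)^*a_1\rangle,\quad a_2^0=\langle AD_yM+a_2\rangle,\quad q^0=\langle q+a_1^*D_yM\rangle.$$
Let $R_0$ be the corresponding resolvent, and put
$$K_\varepsilon=(N^\varepsilon D+M^\varepsilon)R_0P.$$

A superscript $+$ marks the same objects for the adjoint problem. Its data $(A^*,a_2,a_1,\bar q,\bar\mu)$ satisfy the same hypotheses. For $f,g\in L^2(\Xi)$, set
$$u=R_0f,\quad U=NDu+Mu,\qquad u^+=R_0^+g,\quad U^+=N^+Du^++M^+u^+.\tag{4}$$
Define $L$ by the following pairings over $\Xi\times Y$:
$$(Lf,g)=\big(A(Du+D_yU)+a_2u,\,DU^+\big)+(Du+D_yU,\,a_1U^+)+(qu,U^+).\tag{5}$$
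This is the operator $\mathcal L_\mu$ of [S1], which is defined there by its symbol in $x_1$. Undoing the Fourier transform turns that definition into $(Lf,g)=(Su+TU,U^+)$, with $S=(D^*A+a_1^*)D+D^*a_2+q$ and $T=(D^*A+a_1^*)D_y$. This is (5). Finally, put
$$C_\varepsilon=(K_\varepsilon-L)+(K_\varepsilon^+-L^+)^*.$$
The proof will show that all these operators are well defined.

**Theorem** (Senik). *For $0<\varepsilon\le1$, in the $L^2(\Xi)$ operator norm,*
$$\|R_\varepsilon-R_0\|\lesssim\varepsilon,\qquad\|D_2(R_\varepsilon-R_0)\|\lesssim\varepsilon,\tag{6}$$
$$\|D_1(R_\varepsilon-R_0-\varepsilon K_\varepsilon)\|\lesssim\varepsilon,\tag{7}$$
$$\|R_\varepsilon-R_0-\varepsilon C_\varepsilon\|\lesssim\varepsilon^2.\tag{8}$$
*None of these orders can be improved in general. (The estimate with $D_2$ is void if $d_2=0$.)*

## 3. The form as a polynomial in $\varepsilon$

We use two Hilbert spaces that do not depend on $\varepsilon$. The first is
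$$X=H^1(\Xi\times Y)\oplus L^2(\Xi\times Y)^d.$$
On it, with coefficients evaluated at $(y,x_2)$, define
$$b[(W,p),(W',p')]=(Ap,p')+(p,a_1W')+(a_2W,p')+((q-\mu)W,W').$$
Applying the multiplier bounds for each fixed $x_1$ and integrating gives $|b[F,G]|\lesssim\|F\|_X\|G\|_X$.

The second space is
$$Z=\{\zeta=(\varphi,\Phi):\ \varphi\in H^1(\Xi),\ \Phi\in L^2(\Xi;H^1(Y)),\ \langle\Phi\rangle=0\},$$
with $\|\zeta\|_Z^2=\|\varphi\|_{H^1}^2+\|D_y\Phi\|^2$. Fourier series give Poincaré's inequality $\|\Phi\|\le(2r)^{-1}\|D_y\Phi\|$. Define maps into $X$ by
$$J_0\zeta=(\varphi,\,D\varphi+D_y\Phi),\qquad J_1\zeta=(\Phi,\,D\Phi),\qquad J_\varepsilon=J_0+\varepsilon J_1,$$
where the last two require $D\Phi\in L^2$.

Let $\Gamma=(1-\Delta_x)^{1/2}$. The norms of $X$ and $Z$ are weighted $L^2$ norms in Fourier variables. Hence, on both spaces, $\Gamma$ is self-adjoint, $P$ is an orthogonal projection, and translations in $x$ are unitary. All of these commute with $J_0$ and $J_1$. By Poincaré's inequality,
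$$\|J_0\zeta\|_X\lesssim\|\zeta\|_Z,\qquad\|J_1\zeta\|_X\lesssim\|\zeta\|_Z+\|D\Phi\|\lesssim\|\Gamma\zeta\|_Z.\tag{9}$$
The coefficients of $b$ do not depend on $x_1$, and $1-P$ retains only frequencies $|k|\ge r/\varepsilon$. So Plancherel's theorem gives
$$b[PF,G]=b[F,PG],\qquad\|(1-P)\Gamma^{-j}\|\le(\varepsilon/r)^j\quad(j=1,2),\tag{10}$$
where the operator norm may be taken in $L^2$, $H^1$ or $Z$.

For $W=\sum_{\lambda\in\Lambda^*}W_\lambda(x)e^{i\lambda\cdot y}$ in $PL^2(\Xi\times Y)$, put
$$W^\varepsilon(x)=\sum_{\lambda\in\Lambda^*}W_\lambda(x)e^{i\lambda\cdot x_1/\varepsilon}.$$
The term with index $\lambda$ is an arbitrary $L^2$ function with $x_1$-frequencies in $\varepsilon^{-1}(\lambda+\Omega^*)$. These sets tile $\mathbb R^{d_1}$, so **$W\mapsto W^\varepsilon$ is unitary from $PL^2(\Xi\times Y)$ onto $L^2(\Xi)$.**

This map gives a meaning to $W(x,x_1/\varepsilon)$. In particular, if $W=n(y,x_2)v(x)$ with $n\in L^2(Y\times\mathbb T)$ and $v\in PL^2(\Xi)$, then
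$$W^\varepsilon=n^\varepsilon v.\tag{11}$$
Indeed, for almost every $x_2$, the band-limited function $v(\cdot,x_2)$ is bounded and the Fourier series of $n(\cdot,x_2)$ converges in $L^2_{\rm loc}$.

**Lemma 1.** *Let $Z_\varepsilon=\{(\varphi,\Phi)\in PZ:\ D\Phi\in L^2\}$. The map $E\zeta=\varphi+\varepsilon\Phi^\varepsilon$ is a bijection of $Z_\varepsilon$ onto $H^1(\Xi)$. For $\zeta,\zeta'\in Z_\varepsilon$,*
$$\|\zeta\|_Z+\|J_\varepsilon\zeta\|_X\lesssim\|E\zeta\|_{H^1},\tag{12}$$
$$\mathfrak a_\varepsilon[E\zeta,E\zeta']=b[J_\varepsilon\zeta,J_\varepsilon\zeta'].\tag{13}$$

*Proof.* Each $W\in PL^2(\Xi\times Y)$ splits uniquely and orthogonally as $W=\varphi+\varepsilon\Phi$ with $\varphi=\langle W\rangle$. With a hat denoting the Fourier transform in $x_1$,
$$\|D_1W^\varepsilon\|^2=\sum_\lambda\int_{\varepsilon^{-1}\Omega^*}|k+\lambda/\varepsilon|^2\,\|\widehat W_\lambda(k,\cdot)\|_{L^2(\mathbb T)}^2\,dk,\qquad\|D_2W^\varepsilon\|=\|D_2W\|.$$
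On the domain of integration, $|k|\le|k+\lambda/\varepsilon|$, and hence $|\lambda|/\varepsilon\le2|k+\lambda/\varepsilon|$. So $W^\varepsilon\in H^1(\Xi)$ if and only if $W\in H^1(\Xi\times Y)$, that is, if and only if $(\varphi,\Phi)\in Z_\varepsilon$. This proves bijectivity. The same inequalities give
$$\|\varphi\|_{H^1}^2+\varepsilon^2\|D\Phi\|^2\le\|W^\varepsilon\|_{H^1}^2,\qquad\|D_y\Phi\|\le2\|D_1W^\varepsilon\|.$$
Together with (9), this proves (12).

Termwise differentiation gives $(E\zeta,DE\zeta)=(J_\varepsilon\zeta)^\varepsilon$, componentwise. So (13) reduces to
$$(\gamma^\varepsilon V^\varepsilon,V'^{\,\varepsilon})_\Xi=(\gamma V,V')_{\Xi\times Y},$$
where $\gamma$ is an entry of a coefficient and $V,V'$ are the relevant components of $J_\varepsilon\zeta,J_\varepsilon\zeta'$.

By (12), both sides of (13) are continuous in $E\zeta,E\zeta'\in H^1(\Xi)$. By density we may assume that $\widehat{E\zeta}$ and $\widehat{E\zeta'}$ are smooth, with compact supports avoiding the boundaries of the tiles. Then $V,V'$ are trigonometric polynomials in $y$ whose coefficients are Schwartz functions of $x$.

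For such $V,V'$, each side of the last display is the distribution $\gamma$ tested against a smooth function on $Y\times\mathbb T$. Expanding $\gamma$ in its Fourier series, we may therefore take $\gamma$ to be a single exponential. In that case $\gamma V\in PL^2$ and $\gamma^\varepsilon V^\varepsilon=(\gamma V)^\varepsilon$, so the identity follows from unitarity. ∎

## 4. The problem at $\varepsilon=0$

Define $B$ on $X$ by $(BF,G)_X=b[F,G]$, and let $B_0=J_0^*BJ_0$, an operator on $Z$.

**Lemma 2.** *The operator $B_0$ is invertible, with $\|B_0^{-1}\|\lesssim1$, and $R_0$ is well defined. For $f\in L^2(\Xi)$, the unique solution $z_f\in Z$ of*
$$b[J_0z_f,J_0\zeta]=(f,\varphi)\qquad\text{for all }\zeta=(\varphi,\Phi)\in Z\tag{14}$$
*is the pair $(u,U)$ in (4). Moreover, $z_{Pf}=Pz_f$.*

*Proof.* If $\zeta\in Z$ has bounded frequency support in $x$, then $\zeta\in Z_\varepsilon$ for all small $\varepsilon$. By (13), (2) and (12), $|b[J_\varepsilon\zeta,J_\varepsilon\zeta]|\gtrsim\|\zeta\|_Z^2$. Letting $\varepsilon\to0$ gives
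$$|(B_0\zeta,\zeta)_Z|\gtrsim\|\zeta\|_Z^2.$$
Such $\zeta$ are dense, so Lax–Milgram gives the bound on $B_0^{-1}$ and the unique solvability of (14). The identity $z_{Pf}=Pz_f$ follows from (10).

It remains to identify the solution. The energy estimates for (3) are
$$\|D_yN(\cdot,x_2)\xi\|_{L^2(Y)}\lesssim|\xi|\quad(\xi\in\mathbb C^d),\qquad\|D_yM(\cdot,x_2)\|_{L^2(Y)}\lesssim\|a_2(\cdot,x_2)\|_{L^2(Y)}.$$
Thus, for any $u\in H^1(\Xi)$,
$$\|(D_yN)Du\|+\|(D_yM)u\|\lesssim\|Du\|+\|a_2u\|\lesssim\|u\|_{H^1},$$
so $(u,NDu+Mu)\in Z$.

For a pair $(u,U)\in Z$, equation (14) with $\varphi=0$ says that $(A(Du+D_yU)+a_2u,D_y\Phi)=0$ for all $\Phi$. By (3), this holds for $U=NDu+Mu$. Since $\operatorname{Re}A\ge\alpha$, it holds for no other $U$. For this $U$, integration over $Y$ gives
$$b[J_0(u,U),J_0(\varphi,0)]=\mathfrak a_0[u,\varphi],$$
by the definition of the effective coefficients. Hence $\mathfrak a_0$ is bounded, and (14) is equivalent to $U=NDu+Mu$ together with $\mathfrak a_0[u,\cdot]=(f,\cdot)$. In particular, the latter equation has a unique solution $u=R_0f$. ∎

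The next lemma gains one derivative in $x$ on the solution. It then uses that derivative to absorb the one that $J_1$ puts on a test function.

**Lemma 3.** *For $f\in L^2(\Xi)$ and $\zeta=(\varphi,\Phi)\in Z$ with $D\Phi\in L^2$,*
$$\|J_1z_f\|_X\lesssim\|\Gamma z_f\|_Z\lesssim\|f\|,\qquad|b[J_0z_f,J_1\zeta]|\lesssim\|f\|\,\|\zeta\|_Z.\tag{15}$$

*Proof.* Let $\tau_j^t$ be translation by $t$ in the $j$th coordinate of $x$. For a bounded operator $T$ on $H=X$ or $H=Z$, put
$$[T]=\sum_{j=1}^d\sup_{t\ne0}|t|^{-1}\|\tau_j^tT-T\tau_j^t\|.$$
By Plancherel's theorem, $\|\partial_jF\|_H=\sup_{t\ne0}|t|^{-1}\|(\tau_j^t-1)F\|_H$, with the value $+\infty$ allowed. Also $\|\Gamma F\|_H^2=\|F\|_H^2+\sum_j\|\partial_jF\|_H^2$. The identity $(\tau-1)T=T(\tau-1)+(\tau T-T\tau)$ therefore gives
$$\|\Gamma TF\|_H\le(\|T\|+[T])\,\|\Gamma F\|_H.\tag{16}$$

We claim that $[B]\lesssim1$. Translations in $x_1$ commute with $B$. For a translation in $x_2$, the operator $\tau_j^tB\tau_j^{-t}-B$ represents the form $b$ with $\mu$ omitted and each coefficient $\gamma$ replaced by
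$$\tau_j^t\gamma-\gamma=\int_0^t\tau_j^s\partial_j\gamma\,ds.$$
This has multiplier norm at most $|t|\|\partial_j\gamma\|_{\mathbf M}$, which proves the claim.

Since $J_0$ and $J_0^*$ commute with translations, $[B_0]\lesssim1$. Then $[B_0^{-1}]\lesssim1$, because
$$\tau B_0^{-1}-B_0^{-1}\tau=-B_0^{-1}(\tau B_0-B_0\tau)B_0^{-1}.$$
Equation (14) says that $z_f=B_0^{-1}(\Gamma^{-2}f,0)$. So (16) gives $\|\Gamma z_f\|_Z\lesssim\|\Gamma^{-1}f\|_{H^1}=\|f\|$, and (9) bounds $J_1z_f$.

Finally, (16) with $T=B$, together with (9), gives
$$|b[J_0z_f,J_1\zeta]|=|(\Gamma BJ_0z_f,\,J_1\Gamma^{-1}\zeta)_X|\lesssim\|\Gamma z_f\|_Z\,\|\zeta\|_Z.\qquad∎$$

## 5. Proof of the estimates

Let $\|f\|=\|g\|=1$. Let $z=z_f=(u,U)$, and let $z^+=(u^+,U^+)$ solve the adjoint two-scale problem with right-hand side $g$. By Lemmas 2 and 3, $Pz=z_{Pf}\in Z_\varepsilon$. By (11), $K_\varepsilon f=(PU)^\varepsilon$. Thus $EPz=Pu+\varepsilon K_\varepsilon f$, and in particular $K_\varepsilon f\in H^1(\Xi)$.

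Define the errors
$$\rho=R_\varepsilon f-EPz,\qquad\rho^+=R_\varepsilon^+g-EPz^+.$$
For $\zeta=(\varphi,\Phi)\in Z_\varepsilon$, identity (13) gives
$$\mathfrak a_\varepsilon[\rho,E\zeta]=(f,\varphi)+\varepsilon(f,\Phi^\varepsilon)-b[J_\varepsilon Pz,J_\varepsilon\zeta].$$
By (14), $b[J_0Pz,J_0\zeta]=(Pf,\varphi)=(f,\varphi)$. The terms of order zero cancel, leaving the **residual formula**
$$\mathfrak a_\varepsilon[\rho,E\zeta]=\varepsilon\Big\{(f,\Phi^\varepsilon)-b[J_0Pz,J_1\zeta]-b[J_1Pz,J_\varepsilon\zeta]\Big\}.\tag{17}$$

### First test function: the error

We have $\|\Phi^\varepsilon\|=\|\Phi\|\lesssim\|\zeta\|_Z$. Together with (15) for $Pf$, this bounds the braces in (17) by a constant times $\|\zeta\|_Z+\|J_\varepsilon\zeta\|_X$. By (12), that is $\lesssim\|E\zeta\|_{H^1}$.

Lemma 1 lets us choose $E\zeta=\rho$. Then (2), and the same argument for the adjoint problem, give
$$\|\rho\|_{H^1}+\|\rho^+\|_{H^1}\lesssim\varepsilon.\tag{18}$$
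Moreover, by (10) and (15),
$$(R_\varepsilon-R_0-\varepsilon K_\varepsilon)f=\rho-(1-P)u,\qquad\|(1-P)u\|_{H^1}\lesssim\varepsilon,\qquad\|(1-P)u\|\lesssim\varepsilon^2.\tag{19}$$
Hence $\|(R_\varepsilon-R_0-\varepsilon K_\varepsilon)f\|_{H^1}\lesssim\varepsilon$, which contains (7). It also gives (6), because
$$\|K_\varepsilon f\|+\|D_2K_\varepsilon f\|=\|PU\|+\|D_2PU\|\lesssim\|J_1z\|_X\lesssim1.$$

### Second test function: the adjoint approximation

The adjoint two-scale form is $b^+[F,G]=\overline{b[G,F]}$. Since $U$ and $U^+$ have mean zero, $(u,U^+)=(U,u^+)=0$. Definition (5) and its adjoint version therefore read
$$(Lf,g)=b[J_0z,J_1z^+],\qquad(f,L^+g)=b[J_1z,J_0z^+].$$
In particular, $L$ and $L^+$ are bounded, by (15).

Now write $(\rho,g)=\mathfrak a_\varepsilon[\rho,R_\varepsilon^+g]=\mathfrak a_\varepsilon[\rho,EPz^+]+\mathfrak a_\varepsilon[\rho,\rho^+]$, and apply (17) with $\zeta=Pz^+$:
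$$\begin{aligned}(\rho,g)={}&\varepsilon\Big\{(f,K_\varepsilon^+g)-b[J_0Pz,J_1Pz^+]-b[J_1Pz,J_0Pz^+]\Big\}\\&-\varepsilon^2b[J_1Pz,J_1Pz^+]+\mathfrak a_\varepsilon[\rho,\rho^+].\end{aligned}$$
The second line is $O(\varepsilon^2)$ by (15) and (18). In the first line, (10) and (15) remove the projections:
$$b[J_0Pz,J_1Pz^+]=(Lf,g)-b[J_0(1-P)z,J_1z^+]=(Lf,g)+O(\varepsilon),$$
$$b[J_1Pz,J_0Pz^+]=(f,L^+g)-b[J_1z,J_0(1-P)z^+]=(f,L^+g)+O(\varepsilon).$$
Combining these with (19), we obtain
$$\big((R_\varepsilon-R_0-\varepsilon K_\varepsilon)f,g\big)=\varepsilon\big\{(f,K_\varepsilon^+g)-(Lf,g)-(f,L^+g)\big\}+O(\varepsilon^2),$$
uniformly over unit vectors $f,g$. This is (8). ∎

## 6. Sharpness

Fix $\lambda\in\Lambda^*\setminus0$ and put $\chi(y)=e^{i\lambda\cdot y}$. Take $f=h(x_1)e^{i\eta\cdot x_2}$, where $0\ne\hat h\in C_c^\infty$ and $\eta$ is a frequency of $\mathbb T$, nonzero if $d_2>0$. Then $Pf=f$ for small $\varepsilon$.

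In both examples below, $A=I$, $a_1=0$, and $\kappa>0$ is small enough that $c_*>0$. In both, $R_0=(-\Delta-\mu)^{-1}$. Put $u=R_0f\ne0$ and $v=(R_\varepsilon-R_0)f$. The coefficients do not depend on $x_2$, so $D_2v=\eta v$.

**Both estimates in (6).** Let $a_2=\kappa\chi\lambda$ and $q=0$. Then $M=-\kappa\chi$, while $N$, $N^+$ and $M^+$ vanish. Thus $K_\varepsilon^+=L=0$. Also
$$(L^+g,f)=(Du^+,DU+a_2U)=0,$$
because $\langle\chi\rangle=\langle\chi^2\rangle=0$. By (8), $v=-\varepsilon\kappa\chi^\varepsilon u+O(\varepsilon^2)$ in $L^2$. So $\|v\|$ has exact order $\varepsilon$, and so does $\|D_2v\|$ when $d_2>0$.

**Estimates (7) and (8).** Let $a_2=0$ and $q=\kappa\chi$. All cell solutions vanish, so $K_\varepsilon=C_\varepsilon=0$. We have $(-\Delta-\mu)v=-\kappa\chi^\varepsilon R_\varepsilon f$. Pair this with $\psi=\chi^\varepsilon u$. Since $\|v\|\to0$ by (6),
$$(D_1v,D_1\psi)=(v,-\Delta_{x_1}\psi)=-\kappa(R_\varepsilon f,u)-(|\eta|^2-\mu)(v,\psi)\longrightarrow-\kappa\|u\|^2\ne0.$$
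Now $\|D_1\psi\|=O(\varepsilon^{-1})$ and $\|\Delta_{x_1}\psi\|=O(\varepsilon^{-2})$. Hence $\|D_1v\|\ge c\varepsilon$ and $\|v\|\ge c\varepsilon^2$ for some $c>0$ and all small $\varepsilon$. This completes the proof of the theorem. ∎

**Remark.** The conditions $c_*>0$ and $\mu\notin\mathscr S$ entered the proof of (6)–(8) only through (2). The estimates therefore hold whenever (2) holds uniformly in $\varepsilon$, with constants that also depend on the constant in (2). This covers the weaker smallness condition of [S1, Remark 2]. On the other hand, (13) requires coefficients that do not depend on the slow variable $x_1$, so we make no claim about the locally periodic results of [S2, P2].
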